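\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Cend}{Cend}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Span}{span}
\def\C{\mathbb C}
\def\E{\mathcal E}
\def\slie{\mathfrak{sl}}
\def\glie{\mathfrak{gl}}
\def\oo#1{\mathbin{{}_{(#1)}}}
\def\ol#1{\mathbin{{}_{#1}}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title[Simple Lie conformal algebras of finite growth]{On simple Lie conformal algebras of finite growth without associative envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

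\begin{document}

\begin{abstract}
The known simple Lie conformal algebras of finite Gelfand--Kirillov dimension embed into associative conformal algebras. We show that this fails in general, so the classification of simple Lie conformal algebras of finite growth does not reduce to associative structure theory. Namely, we construct a continuum of finitely generated simple Lie conformal algebras of cubic growth with no nonzero homomorphism into an associative conformal algebra. For superalgebras, we find such an example of Gelfand--Kirillov dimension one. The same method gives a finitely generated simple Lie algebra of cubic growth all of whose associative envelopes have infinite Gelfand--Kirillov dimension.
\end{abstract}

\maketitle

\section{Introduction}

By the Dong Lemma, pairwise local formal distributions over a Lie algebra generate a Lie conformal algebra \cite{KacVA,KacFD}. Kolesnikov and Sartayev \cite{KS} determined the binary quadratic operads for which conformal algebras can be produced in this way. Once the construction is available, the basic question of structure theory is which simple algebras of moderate size it yields.

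Size is measured as follows \cite{Retakh}. Let $L$ be a conformal algebra with a fixed finite set of generators, and let $L_n$ be the $\C[\partial]$-span of the monomials of length at most $n$. The \emph{growth} of $L$ is the function $\rank L_n$, and
\[
\GKdim L=\limsup_{n\to\infty}\frac{\log\rank L_n}{\log n}.
\]
The simple finite Lie conformal algebras are the current algebras and the Virasoro algebra \cite{DK}. The next step is to describe simple algebras of finite Gelfand--Kirillov dimension. Associative ones of linear growth were classified in \cite{Retakh,Zel,Kol}. In the Lie case the problem is open. The main examples are current algebras, the general, orthogonal and symplectic subalgebras of $\mathrm{gc}_N$ \cite{BKL,DSK}, and algebras of Hamiltonian type such as $\mathrm{gr}\,\mathrm{gc}_1$ \cite{SuYue}.

A Lie conformal algebra is \emph{special} if it embeds into the commutator algebra $A^{(-)}$ of an associative conformal algebra $A$. Roitman proved that free Lie conformal algebras are not special \cite{Roit00} and that algebras with a bounded locality function are special \cite{Roit05}. The examples listed above are special, and so are all simple Lie conformal algebras of finite growth that we know of. It is therefore natural to hope that simplicity and finite growth imply speciality, so that the classification could proceed inside associative conformal algebras.

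We show that this is false. There is a continuum of pairwise nonisomorphic finitely generated simple Lie conformal algebras of cubic growth that are not special (Theorem~\ref{thm:main}). For superalgebras, there is an example of Gelfand--Kirillov dimension one (Theorem~\ref{thm:super}). We do not settle the case of purely even algebras of linear growth, and we do not know whether $3$ is the least possible dimension of an even example.

The construction also applies to ordinary Lie algebras. In characteristic zero, the familiar simple Lie algebras of finite growth consist of vector fields, as in Mathieu's theorem \cite{Mathieu}, or come from associative algebras of finite growth \cite{Nek,Green}. We obtain a finitely generated simple Lie algebra of cubic growth that embeds into no associative algebra of finite growth (Theorem~\ref{thm:ordinary}).

The proof starts with a locally finite algebra. It is a conformal version of a non-diagonal direct limit of special linear algebras; such limits have no locally finite associative envelope \cite{Baranov}. We then adjoin three infinite sums, so that the terms of the limit are generated one after another and very slowly. Generators of this sparse kind are familiar in the associative setting, see \cite{AAJZ,Nek}. The difficulty here is to control growth without any associative envelope. For superalgebras we use a variant of Petrogradsky's recursively defined derivations of the Grassmann algebra, see \cite{MP}.

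All spaces are over $\C$. We identify $u\otimes\varphi\in U\otimes U^*$ with the operator $v\mapsto\varphi(v)u$. Operators and functionals given on a direct summand are extended by zero. Matrix units are denoted $E_{kl}$.

\section{Towers of current algebras and special algebras}

Let $S$ be a Lie superalgebra. We present $\Cur S$ as the space $S[\mu]$ of polynomial functions with
\[
(\partial a)(\mu)=-\mu a(\mu),\qquad [a\ol{\lambda}b](\mu)=[a(\lambda),b(\mu-\lambda)].
\]
Elements of $S$ are the constant functions. If $S$ is simple then so is $\Cur S$.

\begin{definition}
A \emph{tower} is a sequence of finite-dimensional simple Lie superalgebras $S_0,S_1,\dots$ with even linear maps $\rho_j,\nu_j:S_j\to S_{j+1}$ such that $\rho_j$ is injective and $\rho_j^\lambda=\rho_j+\lambda\nu_j$ satisfies
\begin{equation}\label{eq:tower}
[\rho_j^\lambda a,\rho_j^\mu b]=\rho_j^{\lambda+\mu}[a,b].
\end{equation}
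\end{definition}

For a tower, $(R_ja)(\mu)=\rho_j^\mu a(\mu)$ defines an embedding $R_j:\Cur S_j\to\Cur S_{j+1}$.

Consider sequences $v=(v^{(j)})_{j\ge0}$, $v^{(j)}\in\Cur S_j$, with termwise operations. They may be viewed as formal distributions over $\prod_jS_j[t,t^{-1}]$. Two sequences $v,w$ are local exactly when the degrees in $\lambda$ of $[v^{(j)}\ol{\lambda}w^{(j)}]$ are bounded. By the Dong Lemma \cite{KacVA}, pairwise local sequences generate a Lie conformal superalgebra. We always take its quotient by the ideal of finitely supported sequences; that is, \emph{sequences that agree for large $j$ are identified}.

For $a\in\Cur S_k$, let $\iota_k(a)$ be the sequence with terms $R_{j-1}\cdots R_ka$ for $j\ge k$ and $0$ for $j<k$. Infinite sums $\sum_k\iota_k(a_k)$ and their brackets make sense termwise. We have
\begin{equation}\label{eq:iota}
[\iota_k(a)\ol{\lambda}\iota_l(b)]=\iota_l\big([\rho^\lambda_{l-1}\cdots\rho^\lambda_ka(\lambda),b]\big),
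\qquad a\in\Cur S_k,\ b\in S_l,\ k\le l.
\end{equation}
The increasing union $L_\infty=\bigcup_j\iota_j(\Cur S_j)$ is simple.

Our test for speciality is the following.

\begin{proposition}\label{prop:test}
Let $L$ be a special Lie conformal superalgebra, let $a\in L$ be homogeneous, and let $r\ge3$. There exists $K$ such that, for all $v\in L$ and all linear functionals $\chi$ on $L$, the polynomial
\[
P=\chi\big([a\ol{\lambda_1}[a\ol{\lambda_2}\cdots[a\ol{\lambda_r}v]\cdots]]\big)
\]
is either zero or not divisible by $(\lambda_1\cdots\lambda_r)^K$.
\end{proposition}

\begin{proof}
Realize an associative envelope of $L$ by formal distributions over its coefficient algebra \cite{KacFD}, and choose $N$ with $(z-w)^Na(z)a(w)=0$. The commutator
\[
C=[a(z_1),[\dots,[a(z_r),v(w)]\dots]]
\]
is a signed sum of products of these $r+1$ distributions. Since $r\ge3$, each product has two adjacent factors $a(z_i)a(z_k)$. Hence $\Delta^NC=0$, where $\Delta=\prod_{i<k}(z_i-z_k)$.

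The iterated $\lambda$-bracket is the residue of $e^{\sum\lambda_i(z_i-w)}C$ in $z_1,\dots,z_r$. Therefore
\[
\Delta^N(\partial/\partial\lambda_1,\dots,\partial/\partial\lambda_r)P=0.
\]
The degree of $\Delta^N$ in each variable is $K=(r-1)N$. Suppose $P\ne0$ is divisible by $(\lambda_1\cdots\lambda_r)^K$. Apply the lexicographically least monomial of $\Delta^N$ to the lexicographically greatest monomial of $P$. The result is a nonzero monomial that no other pair produces, a contradiction.
\end{proof}

\section{The algebra $L(p)$: construction and simplicity}

Let $J=\C[\varepsilon]/(\varepsilon^2)$, and let $\gamma\in J^*$ take the coefficient of $\varepsilon$. For later use we also allow $J=\C$, with $\varepsilon=0$ and $\gamma=\mathrm{id}$. Everything up to and including Theorem~\ref{thm:growth} holds in both cases.

For a finite-dimensional space $U$, put
\[
M(U)=S^2(U\otimes J),\qquad M(U)^*=S^2(U^*\otimes J^*).
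\]
For $s\in U$ and $f\in U^*$, write $s^2=(s\otimes1)^2$ and $f^2=(f\otimes\gamma)^2$. For subspaces $F\subseteq U$ and $B\subseteq U^*$, put
\[
\E(F,B)=(F\otimes B)\oplus\big(S^2(F\otimes J)\otimes B\big)\oplus\big(F\otimes S^2(B\otimes J^*)\big).
\]
Given $a\in\slie(U)$, let $a*_\lambda$ act as $a$ on $U$ and as $a\otimes(1+\lambda\varepsilon)$ on $U\otimes J$. It extends to duals, symmetric squares and tensor products by the usual Lie algebra rules. In particular, it acts on $\E(U,U^*)$.

\begin{lemma}\label{lem:cyclic}
Let $\dim U\ge2$, $s\ne0$, $f\ne0$. Under the operators $a*_\lambda$, the element $s^2$ generates $M(U)$ and $f^2$ generates $M(U)^*$.
\end{lemma}

\begin{proof}
The operators $a*_0$ give the irreducible module $S^2(U\otimes1)$. The coefficient of $\lambda$ in $a*_\lambda$ sends $u^2$ to $2(u\otimes1)(au\otimes\varepsilon)$, and $(u\otimes1)(u'\otimes\varepsilon)$ to $(au\otimes\varepsilon)(u'\otimes\varepsilon)$. For $u\ne0$ the vector $au$ is arbitrary, so we obtain all of $M(U)$. The same argument applies to the dual, since $J^*$ is a free $J$-module generated by $\gamma$.
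\end{proof}

We now define the tower. Let $U_0$ have a basis $e_1,\dots,e_4$, and put $s_0=e_1$, $f_0=e_2^*$. Given $U_j$, put $M_j=M(U_j)$, choose any integer $p_j\ge\dim M_j$, and set
\[
T_j=U_j\otimes\C^{p_j},\qquad U_{j+1}=T_j\oplus M_j,\qquad S_j=\slie(U_j).
\]
Let $\rho_j^\lambda a$ act as $a\otimes1$ on $T_j$ and as $a*_\lambda$ on $M_j$. Then \eqref{eq:tower} holds because $(1+\lambda\varepsilon)(1+\mu\varepsilon)=1+(\lambda+\mu)\varepsilon$.

Let $c_1,\dots,c_{p_j}$ be the standard basis of $\C^{p_j}$, and let $\sigma=\sum_{k<p_j}E_{k+1,k}$. For $u\in U_j$ and $\varphi\in U_j^*$, put
\[
u^+=u\otimes c_1,\qquad\varphi^+=\varphi\otimes c_{p_j}^*,\qquad s_{j+1}=s_j^+,\qquad f_{j+1}=f_j^+.
\]
Note that $\varphi^+(u^+)=0$ always.

Write $\E_j=\E(U_j,U_j^*)$. The maps $u\mapsto u^+$ and $\varphi\mapsto\varphi^+$ induce a map $\E_j\to\E_{j+1}$, $e\mapsto e^+$. We also define $\E_j\to S_{j+1}$, $e\mapsto\bar e$, by
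\[
\overline{u\otimes\varphi}=(u\otimes\varphi)\otimes\sigma,\qquad
\overline{m\otimes\varphi}=m\otimes\varphi^+,\qquad
\overline{u\otimes\psi}=u^+\otimes\psi,
\]
where $m\in M_j$, $\psi\in M_j^*$. These operators map $T_j\to T_j$, $T_j\to M_j$ and $M_j\to T_j$, respectively. Finally, put
\begin{equation}\label{eq:tau}
\tau_j(e)=\iota_{j+1}(\bar e)+\iota_{j+2}\big(\overline{e^+}\big)+\iota_{j+3}\big(\overline{e^{++}}\big)+\dots=\iota_{j+1}(\bar e)+\tau_{j+1}(e^+).
\end{equation}

\begin{lemma}\label{lem:rules}
Let $a\in\Cur S_j$ and $e,e'\in\E_j$.
\begin{enumerate}
\item[(i)] $[\iota_j(a)\ol{\lambda}\tau_j(e)]=\tau_j(a(\lambda)*_\lambda e)$.
\item[(ii)] If $e,e'\in\E(F,B)$ and $B(F)=0$, then $[\tau_j(e)\ol{\lambda}\tau_j(e')]=0$.
\item[(iii)] If $e,e'$ have no component in $U_j\otimes U_j^*$, then $[\tau_j(e)\ol{\lambda}\tau_j(e')]=\iota_{j+1}([\bar e,\bar e'])$.
\end{enumerate}
\end{lemma}

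\begin{proof}
For $b\in S_j$, the definitions give $[\rho_j^\lambda b,\bar e]=\overline{b*_\lambda e}$ and $(\rho^\lambda_jb)*_\lambda e^+=(b*_\lambda e)^+$. Together with \eqref{eq:iota}, this proves (i).

In (ii), $\bar e\bar e'=\bar e'\bar e=0$, and both operators annihilate $F^+$ and $B^+$. By (i), the elements $\iota_{j+1}(\bar e)$ and $\iota_{j+1}(\bar e')$ commute with $\tau_{j+1}(e^+)$ and $\tau_{j+1}(e'^+)$. Since $B^+(F^+)=0$, the argument repeats at every later level. Thus all terms of the two series commute.

In (iii), $\bar e$ and $\bar e'$ annihilate $F=U_j^+$ and $B=(U_j^*)^+$, and $B(F)=0$. Use \eqref{eq:tau}, and apply (i) and (ii) at level $j+1$.
\end{proof}

Put
\[
x_j=s_j\otimes f_j,\qquad y_j=s_j^2\otimes f_j,\qquad z_j=s_j\otimes f_j^2\qquad\text{in }\E_j,
\]
so that $x_j^+=x_{j+1}$, and similarly for $y_j,z_j$.

\begin{definition}
For $p=(p_0,p_1,\dots)$ as above, $L=L(p)$ is the Lie conformal algebra generated by a basis of $\iota_0(\slie_4)$ and by
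\[
X=\tau_0(x_0),\qquad Y=\tau_0(y_0),\qquad Z=\tau_0(z_0).
\]
\end{definition}

By Lemma~\ref{lem:rules}, the $\lambda$-brackets of these generators have degree at most one in $\lambda$. So the Dong Lemma applies.

\begin{proposition}\label{prop:gen}
We have $L_\infty\subseteq L$. For $a\in S_j$, the element $\iota_j(a)$ is given by a polynomial in the generators that does not depend on $p_j,p_{j+1},\dots$.
\end{proposition}

\begin{proof}
Suppose $\iota_j(S_j)\subseteq L$. Subtracting the first $j$ terms of $X,Y,Z$, we obtain $\tau_j(x_j),\tau_j(y_j),\tau_j(z_j)\in L$. We omit the index $j$ from $U,T,M,s,f,p$. The set
\[
H=\{b\in S_{j+1}\mid\iota_{j+1}(b)\in L\}
\]
is a Lie subalgebra, stable under all $\ad\rho_j^\lambda a$. We show that $H=S_{j+1}$. The computations involve only $U_0,\dots,U_{j+1}$, which gives the second assertion as well.

{\sc Step 1.} Choose $a\in S_j$ with $f(as)\ne0$, and put $e=a*_1(a*_1y_j)$. Then $\tau_j(e)\in L$. Since $f(s)=0$, the functional $f^2$ vanishes on $s^2$ and on $a*_1s^2$, but not on $a*_1(a*_1s^2)$. Hence $[\bar z_j,\bar e]=\bar z_j\bar e$ is a nonzero multiple of $s^+\otimes f^+=(s\otimes f)\otimes E_{1p}$. This element lies in $H$ by Lemma~\ref{lem:rules}(iii). Thus $\slie(U)\otimes E_{1p}\subseteq H$.

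{\sc Step 2.} If $b\in H$ annihilates $s^+$ and $f^+$, then $\iota_{j+1}(b)$ commutes with $\tau_{j+1}(x_{j+1})$. So $[\bar x_j,b]\in H$ by \eqref{eq:tau}. Suppose $\slie(U)\otimes E_{kl}\subseteq H$, and take $b=(u\otimes\varphi)\otimes E_{kl}\neq0$ with $\varphi(u)=0$.
\begin{itemize}
\item If $k<p$, choose $f(u)=1$ and $\varphi(s)=0$. Then $[\bar x_j,b]=(s\otimes\varphi)\otimes E_{k+1,l}$.
\item If $l>1$, choose $f(u)=0$ and $\varphi(s)=1$. Then $[\bar x_j,b]=-(u\otimes f)\otimes E_{k,l-1}$.
\end{itemize}
In both cases $b$ annihilates $s^+$ and $f^+$. Hence $\slie(U)\otimes\glie_p\subseteq H$. For $k\ne l$ we have $[a\otimes E_{kl},a'\otimes E_{ll}]=aa'\otimes E_{kl}$. So $H$ contains all off-diagonal blocks, and $\slie(T)\subseteq H$.

{\sc Step 3.} Choose $h\in\slie(T)$ with $hs^+=s^+$ and $f^+h=0$. Then $[h,\bar y_j]=0$ and $h*_0y_{j+1}=2y_{j+1}$. Therefore
\[
\iota_{j+1}(\bar y_j)=\tau_j(y_j)-\tfrac12[\iota_{j+1}(h)\oo{0}\tau_j(y_j)]\in L.
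\]
In the same way, an element $h$ with $hs^+=0$ and $f^+h=f^+$ gives $\bar z_j\in H$.

The space $\{m\in M\mid m\otimes T^*\subseteq H\}$ now contains $s^2$ and is stable under all $a*_\lambda$. By Lemma~\ref{lem:cyclic}, $M\otimes T^*\subseteq H$. Similarly, $T\otimes M^*\subseteq H$. These two blocks generate $S_{j+1}$.
\end{proof}

Next we describe the monomials of a given length. Let $\mathcal G_j$ be the set of operators $g^{(j)}(\lambda)$, where $g$ is a generator and $\lambda\in\C$. We have
\begin{equation}\label{eq:rec}
g^{(j+1)}(\lambda)=\rho_j^\lambda g^{(j)}(\lambda)+\bar e,\qquad e\in\{0,x_j,y_j,z_j\}.
\end{equation}
Let $F_j(r)\subseteq U_j$ and $B_j(r)\subseteq U_j^*$ be spanned by $ws_j$ and $f_jw$, respectively, where $w$ is a product of at most $r$ operators from $\mathcal G_j$. Both spaces are zero for $r<0$. Put $n_0=2$ and $n_{j+1}=p_jn_j$.

\begin{lemma}\label{lem:FB}
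If $r+r'\le n_j-2$, then $B_j(r')$ vanishes on $F_j(r)$. If $r\le n_{j+1}-1$, then
\[
F_{j+1}(r)\subseteq\sum_{i=0}^{p_j-1}F_j(r-in_j)\otimes c_{i+1},\qquad
B_{j+1}(r)\subseteq\sum_{i=0}^{p_j-1}B_j(r-in_j)\otimes c^*_{p_j-i}.
\]
\end{lemma}

\begin{proof}
The first assertion says that $f_j(F_j(r))=0$ for $r\le n_j-2$. It holds for $j=0$. Assume it for $j$, and denote the first sum above by $\Phi(r)$.

Let $r\le n_{j+1}-2$. Then $r-(p_j-1)n_j\le n_j-2$, so $f_{j+1}(\Phi(r))=0$. Hence $\bar y_j$ annihilates $\Phi(r)$. So does $\bar z_j$, because $\Phi(r)\subseteq T_j$. The operator $\rho_j^\lambda g^{(j)}(\lambda)$ maps $\Phi(r)$ into $\Phi(r+1)$. Finally, $\bar x_j$ annihilates the $i$th summand of $\Phi(r)$ unless $r-in_j\ge n_j-1$. In that case it maps the summand into $\C s_j\otimes c_{i+2}\subseteq\Phi(r+1)$.

By \eqref{eq:rec} and induction on $r$, we obtain the first inclusion, and with it the first assertion for $j+1$. The second inclusion follows by the transposed argument.
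\end{proof}

Recall that $L_n$ is spanned over $\C[\partial]$ by right-normed monomials of length at most $n$. If $v$ is such a monomial of length $r$, each value $v^{(j)}(\mu)$ is a linear combination of products of $r$ operators from $\mathcal G_j$.

\begin{lemma}\label{lem:tail}
If $v$ is a right-normed monomial of length $r$ and $2r\le n_k$, then
\[
v-\iota_k(v^{(k)})\in\C[\partial]\,\tau_k\big(\E(F_k(r-1),B_k(r-1))\big).
\]
\end{lemma}

\begin{proof}
A generator has the form $g=\iota_k(g^{(k)})+\tau_k(e)$ with $e\in\E(F_k(0),B_k(0))$. This is the case $r=1$.

For the induction step, write $v=\iota_k(v^{(k)})+v_1$ and expand $[g\ol{\lambda}v]$ into four terms. One of them is $\iota_k([g^{(k)}\ol{\lambda}v^{(k)}])$. The term $[\tau_k(e)\ol{\lambda}v_1]$ vanishes by Lemmas~\ref{lem:rules}(ii) and~\ref{lem:FB}. By Lemma~\ref{lem:rules}(i) and skew-symmetry, the other two have coefficients in $\C[\partial]\tau_k(\E(F_k(r),B_k(r)))$.
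\end{proof}

\begin{theorem}\label{thm:simple}
The Lie conformal algebra $L(p)$ is simple.
\end{theorem}

\begin{proof}
Let $I$ be an ideal, and let $0\ne v\in I\cap L_n$. Choose $k$ with $2n\le n_k$ and $v^{(k)}\ne0$. By Lemma~\ref{lem:tail} and \eqref{eq:tau},
\[
v=\iota_{k+1}(R_kv^{(k)}+\bar e)+\tau_{k+1}(e^+),\qquad e\in\C[\partial]\otimes\E_k.
\]
Every $b\in\slie(M_k)$ annihilates $U_k^+$ and $(U_k^*)^+$. Hence
\[
[\iota_{k+1}(b)\oo{0}v]=\iota_{k+1}\big([b\oo{0}(R_kv^{(k)}+\bar e)]\big),
\]
and this element lies in $I\cap L_\infty$ by Proposition~\ref{prop:gen}.

The operator $\bar e$ has no block in $\End M_k$. If $v^{(k)}(\mu)\ne0$, then $v^{(k)}(\mu)*_\mu$ is a traceless operator on $M_k$. It is nonzero, since it is nonzero on the quotient $S^2(U_k)$. So it does not commute with some $b\in\slie(M_k)$, and $I\cap L_\infty\neq0$. As $L_\infty$ is simple, $L_\infty\subseteq I$.

For $h=E_{11}-E_{33}\in S_0$, the $0$th product with $\iota_0(h)$ multiplies $X,Y,Z$ by $1,2,1$, respectively. So $I$ contains all the generators.
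\end{proof}

\section{The algebra $L(p)$: growth and envelopes}

\begin{theorem}\label{thm:growth}
There are constants $c,C>0$ such that $cn^3\le\rank L(p)_n\le Cn^3$ for all $n\ge1$.
\end{theorem}

\begin{proof}
{\sc Upper bound.} Put $u_j=\dim U_j$. Since $p_j\ge\dim M_j$, we have $u_{j+1}/n_{j+1}\le u_j/n_j+1/n_j$. Hence $u_j\le3n_j$.

For $n\ge2$, choose $j$ with $n_j<2n\le n_{j+1}$, and write $F(r)=F_{j+1}(r)$, $B(r)=B_{j+1}(r)$. Using Lemma~\ref{lem:FB} for the last estimate, we get
\begin{equation}\label{eq:sizes}
u_j<6n,\qquad\dim M_j=O(n^2),\qquad\dim F(n),\ \dim B(n)\le u_j(n/n_j+1)\le9n.
\end{equation}
In particular, $\dim\E(F(n),B(n))=O(n^3)$. By Lemma~\ref{lem:tail}, it remains to bound the rank of the span of all $v^{(j+1)}$, where $v$ is a right-normed monomial of length $r\le n$.

Let $g'$ be obtained from $g^{(j+1)}$ by omitting $\bar y_j$ and $\bar z_j$ in \eqref{eq:rec}, and let $v'$ be the monomial $v$ evaluated at the $g'$. Then
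\[
v'\in R_j(\Cur S_j)+\C[\partial]\big(\glie(U_j)\otimes\Span(\sigma,\dots,\sigma^n)\big),
\]
a module of rank at most $(n+1)u_j^2=O(n^3)$. Put
\[
V(r)=M_j\otimes B(r)+F(r)\otimes M_j^*+F(r)\otimes B(r).
\]
We claim that $v^{(j+1)}-v'\in\C[\partial]V(r-1)$. This suffices, since $\dim V(n)=O(n^3)$ by \eqref{eq:sizes}.

The operators $\bar y_j=s_j^2\otimes f_{j+1}$ and $\bar z_j=s_{j+1}\otimes f_j^2$ lie in $V(0)$, so the claim holds for $r=1$. For $r<n$ they annihilate $F(r)$ and $B(r)$, by Lemma~\ref{lem:FB}. It follows that they normalize $V(r)$, and that $g'(\lambda)$ acts on $F(r)$ and $B(r)$ as $g^{(j+1)}(\lambda)$ does. Moreover, $g'(\lambda)$ preserves $M_j$ and $M_j^*$. Thus
\[
[g^{(j+1)}(\lambda),V(r-1)]\subseteq V(r),\qquad[V(0),v'(\mu)]\subseteq V(r).
\]
The claim now follows by induction from
\[
[g^{(j+1)}\ol{\lambda}v^{(j+1)}]-[g'\ol{\lambda}v']=[g^{(j+1)}\ol{\lambda}(v^{(j+1)}-v')]+[(g^{(j+1)}-g')\ol{\lambda}v'].
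\]

{\sc Lower bound.} The space $K_j=U_0\otimes\C^{p_0}\otimes\dots\otimes\C^{p_{j-1}}$ is a direct summand of $U_j$. Both it and its natural complement are preserved by the $j$th terms of $X$ and of the elements of $\iota_0(\slie_4)$. Order the basis of $\C^{p_0}\otimes\dots\otimes\C^{p_{j-1}}$ so that the first index changes fastest. Then $X^{(j)}$ acts on $K_j$ as $E_{12}\otimes\Sigma$, where $\Sigma$ is the shift of this ordered basis.

Since $\slie_4$ is simple, for $a\in\slie_4$ and $i\ge0$ there is a combination $a[i]$ of monomials in $X$ and $\iota_0(\slie_4)$, of length $O(i+1)$, that acts on every $K_j$ as $a\otimes\Sigma^i$. Consider the elements
\[
[E_{21}[i_3]\oo{0}[E_{41}[i_2]\oo{0}[E_{31}[i_1]\oo{0}Y]]],\qquad0\le i_1,i_2,i_3<n.
\]
They have length $O(n)$. For large $j$, evaluate their $(j+1)$st terms at $\mu=0$ and take the block in $\Hom(T_j,M_j)$. The result is
\[
-2\big((E_{31}\otimes\Sigma^{i_1})s_j\cdot(E_{41}\otimes\Sigma^{i_2})s_j\big)\otimes f_{j+1}(E_{21}\otimes\Sigma^{i_3}).
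\]
These $n^3$ operators are linearly independent. So the elements are independent over $\C[\partial]$.
\end{proof}

\begin{proposition}\label{prop:nonspecial}
If $J=\C[\varepsilon]/(\varepsilon^2)$, then $L_\infty$ is not special.
\end{proposition}

\begin{proof}
Let $a=\iota_0(E_{31})$. Put $o_j=e_4\otimes c_1\otimes\dots\otimes c_1\in K_j$, and let $o_j^*$ be the corresponding coordinate functional. Both are annihilated by $a^{(j)}(\lambda)$.

Say that a pair $(u,\varphi)\in U_j\times U_j^*$ has \emph{type} $(r,d)$ if $o_j^*(u)=\varphi(o_j)=0$ and
\[
\varphi\big(a^{(j)}(\lambda_1)\cdots a^{(j)}(\lambda_q)u\big)
\]
is zero for $q\ne r$ and a nonzero multiple of $(\lambda_1\cdots\lambda_r)^d$ for $q=r$. The pair $(e_1,e_3^*)$ has type $(1,0)$.

Let $\delta\in J^*$ take the constant term. The Leibniz rule gives two ways to produce pairs in $M_j\times M_j^*$.
\begin{itemize}
\item If $(u,\varphi)$ has type $(1,d)$, then $\big((u\otimes1)(o_j\otimes1),\,(\varphi\otimes\gamma)(o_j^*\otimes\delta)\big)$ has type $(1,d+1)$. Indeed, only the first factor is acted upon, and $\gamma(1+\lambda\varepsilon)=\lambda$.
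\item If $(u,\varphi)$ has type $(r,d)$, then $\big((u\otimes1)^2,(\varphi\otimes\delta)^2\big)$ has type $(2r,d)$. Indeed, a nonzero term arises only when exactly $r$ operators act on each factor, and all such terms are equal.
\end{itemize}
Thus for every $K$ there is a pair $(u,\varphi)$ of type $(4,K)$ in some $U_j\times U_j^*$. For $v=\iota_j(u\otimes o_j^*)$, formula \eqref{eq:iota} gives
\[
[a\ol{\lambda_1}\cdots[a\ol{\lambda_4}v]\cdots]=\iota_j\big(a^{(j)}(\lambda_1)\cdots a^{(j)}(\lambda_4)u\otimes o_j^*\big).
\]
A suitable linear functional sends this to $(\lambda_1\cdots\lambda_4)^K$. By Proposition~\ref{prop:test}, $L_\infty$ is not special.
\end{proof}

\begin{theorem}\label{thm:main}
There is a continuum of pairwise nonisomorphic finitely generated simple Lie conformal algebras of cubic growth that admit no nonzero homomorphism into $A^{(-)}$ for any associative conformal algebra $A$.
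\end{theorem}

\begin{proof}
Take $J=\C[\varepsilon]/(\varepsilon^2)$. Every $L(p)$ has the stated properties, by Theorems~\ref{thm:simple}, \ref{thm:growth} and Propositions~\ref{prop:gen}, \ref{prop:nonspecial}. There is a continuum of admissible sequences $p$. It remains to show that each isomorphism class contains at most countably many $L(p)$.

First we show that the relations among the generators determine $p$. Suppose $p_0,\dots,p_{j-1}$ are known. Choose $a\in S_j\subset\E_j$ with $as_j=s_j$ and $f_ja=0$, and put $b_k=(s_j\otimes f_j)\otimes E_{kp_j}$. By Proposition~\ref{prop:gen} and Step~1 of its proof, the elements
\[
\tau_j(a),\qquad\iota_{j+1}(b_1),\qquad\iota_{j+1}(a\otimes E_{1p_j})
\]
are given by polynomials in the generators that do not depend on $p_j,p_{j+1},\dots$. The commutator $[a\otimes E_{1p_j},b_k]$ is zero for $k<p_j$ and equals $b_1$ for $k=p_j$. Since $a^+=a\otimes E_{1p_j}$, it follows that
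\[
[\tau_j(a)\oo{0}\iota_{j+1}(b_k)]=\iota_{j+1}(b_{k+1}),\qquad k<p_j.
\]
Thus $p_j-1$ is the least number of $0$th products with $\tau_j(a)$ after which $\iota_{j+1}(b_1)$ stops commuting with $\iota_{j+1}(a\otimes E_{1p_j})$. This recovers $p_j$.

Choose the basis of $\slie_4$ over $\mathbb Q$. Then the generators are sequences of rational matrix polynomials. So they generate a $\mathbb Q$-form of $L(p)$, and their relations are spanned by rational relations.

Fix $p$, and suppose $L(p')\cong L(p)$. Then $L(p)$ contains a nonzero tuple satisfying the relations of $L(p')$. This tuple lies in a finite-dimensional subspace defined over $\mathbb Q$, where the relations are polynomial equations over $\mathbb Q$. By the Nullstellensatz, there is also a nonzero solution over $\overline{\mathbb Q}$. It defines an embedding of the simple algebra $L(p')$, so it determines the relations of $L(p')$, and hence $p'$. There are only countably many tuples over $\overline{\mathbb Q}$.
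\end{proof}

\begin{corollary}
The algebras of Theorem~\ref{thm:main} embed into no current algebra, and they act trivially on every finite conformal module.
\end{corollary}

\begin{proof}
We have $\Cur\mathfrak g\subseteq(\Cur U(\mathfrak g))^{(-)}$, and a finite module $M$ gives a homomorphism into $(\Cend M)^{(-)}$.
\end{proof}

\section{Applications to Lie algebras and conformal superalgebras}

We first use the case $J=\C$.

\begin{theorem}\label{thm:ordinary}
There is a finitely generated simple complex Lie algebra $\mathfrak g$ of cubic growth such that every associative algebra $A$ with $\mathfrak g\subseteq A^{(-)}$ has infinite Gelfand--Kirillov dimension.
\end{theorem}

\begin{proof}
For $J=\C$ we have $\nu_j=0$, and the generators are sequences of constants. Hence $L(p)=\Cur\mathfrak g$, where $\mathfrak g$ is the Lie algebra they generate. By Theorems~\ref{thm:simple} and~\ref{thm:growth}, $\mathfrak g$ is simple and has cubic growth. It contains the chain $S_0\subset S_1\subset\cdots$. The element $h=E_{11}-E_{33}\in S_0$ has the eigenvalues $0$ and $2^j$ on $U_j$. So $\ad h$ has infinitely many eigenvalues on $\mathfrak g$.

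Suppose $\GKdim A=d<\infty$; we may assume $A$ is unital. Choose $j$ with $2(u_j-1)>d$, and let $A_j$ be the image of $U(S_j)$ in $A$. Then $\mathrm{gr}\,A_j$ is a quotient of the symmetric algebra of $S_j$ by a homogeneous $\mathrm{SL}(U_j)$-invariant ideal. The zero set of this ideal has dimension $\GKdim A_j\le d$. Every nonzero coadjoint orbit has dimension at least $2(u_j-1)$, so the zero set is $\{0\}$ and $\dim A_j<\infty$. Thus $h$ is algebraic in $A$, and $\ad h$ has only finitely many eigenvalues, a contradiction.
\end{proof}

For superalgebras, we replace special linear algebras by the algebras $W(\Theta)$ of all derivations of the Grassmann algebra $\Lambda(\Theta)$ on a finite set $\Theta$. For $|\Theta|\ge3$, $W(\Theta)$ is simple and is generated by the components $W_{-1},W_0,W_1$ of its standard grading \cite{Kac77}. The $W_0$-module $W_1$ is a sum of two irreducible modules, one of which is its divergence-free part.

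\begin{theorem}\label{thm:super}
There is a finitely generated simple Lie conformal superalgebra $L$ that is not special and satisfies $n\le\rank L_n=O(n\log^4n)$. In particular, $\GKdim L=1$.
\end{theorem}

\begin{proof}
{\sc Step 1: construction.} Put $q_0=2$ and $\Theta_0=\{\xi_0,\xi_1,\eta_0\}$. Given $\Theta_j$, put $q_{j+1}=4^{|\Theta_j|}$ and
\[
\Theta_{j+1}=\Theta_j\sqcup\Theta_j'\sqcup\{\xi_i\mid q_j\le i<q_{j+1}\}\sqcup\{\eta_{j+1}\},
\]
where $\Theta_j'=\{\theta'\mid\theta\in\Theta_j\}$ is a fresh copy of $\Theta_j$. Let $S_j=W(\Theta_j)$, let $d$ be the even derivation $\theta\mapsto\theta'$, and set
\[
\rho_j^\lambda(\varphi\partial_\theta)=\varphi\partial_\theta+(d\varphi+\lambda\varphi)\partial_{\theta'}.
\]
Here $\rho_j$ and $\nu_j$ are the complete and vertical lifts of vector fields to the tangent bundle, so \eqref{eq:tower} holds.

Let $k<l$ and $b\in S_k$, and let $\varphi\in\Lambda(\Theta_l)$ depend only on $\Theta_k$ and the $\xi_i$. Suppose $z\in S_l$ involves neither the variables occurring in $b$ nor their iterated copies. Then \eqref{eq:iota} gives
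\begin{equation}\label{eq:tri}
[\iota_k(b)\ol{\lambda}\iota_l(\varphi z)]=\iota_l(b(\varphi)z).
\end{equation}

Write $\partial_i=\partial_{\xi_i}$ and $\xi_{[i,l)}=\xi_i\cdots\xi_{l-1}$. Let $G_j$ be the Lie superalgebra of formal sums
\[
b+\sum_{i\ge q_j}\varphi_i\partial_i,\qquad b\in S_j,\quad\varphi_i\in\Lambda(\Theta_j\cup\{\xi_l\mid l<i\}).
\]
Extend $\iota_j$ to $G_j$ by sending $\varphi_i\partial_i$ to $\iota_k(\varphi_i\partial_i)$, where $q_{k-1}\le i<q_k$. By \eqref{eq:tri}, this gives a homomorphism defined on $\Cur G_j$.

Let $D^{(i)}=\sum_{l\ge i}\xi_{[i,l)}\partial_l$, with even and odd parts $D^{(i)}_0$, $D^{(i)}_1$. Then
\begin{equation}\label{eq:D}
D^{(i)}=\partial_i+\xi_iD^{(i+1)},\qquad[D^{(i)}_\alpha,D^{(i)}_\beta]\in\Span(D^{(i+1)}_0,D^{(i+1)}_1).
\end{equation}
Give $\xi_i$ the weight $2^i$, each $\eta_j$ the weight $0$, and each copy the weight of its original. The \emph{degree} of $\varphi\partial_\theta$ is $\wt\theta-\wt\varphi$; it is preserved by $\rho_j^\lambda$. The derivation $D^{(0)}$ sends the monomial of weight $w>0$ in the $\xi_i$ to plus or minus the monomial of weight $w-1$.

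Let $L$ be generated by $\iota_0(S_0)$, $\iota_0(D_0^{(0)})$, $\iota_0(D_1^{(0)})$ and
\[
Z_z=\sum_{k\ge1}\iota_k(\xi_{[0,q_k)}z_k).
\]
Here $z$ runs over the monomials of $W(\eta,\eta',\eta'')$ that do not commute with $\eta\partial_\eta+\eta'\partial_{\eta'}$. The element $z_k$ is $z$ written in the variables $\eta_{k-1},\eta_{k-1}',\eta_k$, where $\eta'_{k-1}\in\Theta'_{k-1}$. The brackets of the terms of these series have degree at most one in $\lambda$. This follows from \eqref{eq:iota} for equal or adjacent levels, and from \eqref{eq:tri} otherwise. So the generators are pairwise local.

{\sc Step 2: $L_\infty\subseteq L$.} Suppose $\iota_j(S_j)\subseteq L$. Put $s=\eta_j$, $Q=q_{j+1}$, and $H=\{b\in G_{j+1}\mid\iota_{j+1}(b)\in L\}$. This is a subalgebra, and $H\cap S_{j+1}$ is stable under all $\ad\rho_j^\lambda a$.

Subtract the first $j$ terms of $Z_z$ and take the $0$th product with $\iota_j(s\partial_s)$. By \eqref{eq:tri}, only the term with $k=j+1$ survives. So $\xi_{[0,Q)}z_{j+1}\in H$. Repeated brackets with $\iota_0(D^{(0)})$ give $\varphi z_{j+1}\in H$ for all $\varphi\in\Lambda(\xi_0,\dots,\xi_{Q-1})$. The subalgebra generated by the chosen $z$ is an ideal of the simple algebra $W(\eta,\eta',\eta'')$. Hence
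\[
\Lambda(\xi_0,\dots,\xi_{Q-1})\otimes W(s,s',\eta_{j+1})\subseteq H.
\]
For $\theta\in\Theta_j\setminus\{s\}$, bracket $s\partial_s$ and $s'\partial_s$ with $\rho_j^\lambda(s\partial_\theta)$ and $\rho_j(\theta\partial_s)$. This gives $s\partial_\theta$, $s\partial_{\theta'}$, $\theta\partial_s$, $\theta'\partial_s\in H$, and then $\partial_\theta=[\partial_s,s\partial_\theta]\in H$.

Since $\xi_{[0,q_j)}D^{(q_j)}\in H$, both $s\partial_{i-1}$ and $\xi_{i-1}D^{(i)}$ lie in $H$ for $i=q_j$. Suppose they lie in $H$ for some $i<Q$. Then $H$ contains their bracket $sD^{(i)}$, and also $[\xi_i\partial_s,sD^{(i)}]=\xi_i\partial_i-s\partial_s$. The operator $\ad(\xi_i\partial_i)$ separates the two summands of $sD^{(i)}=s\partial_i+s\xi_iD^{(i+1)}$. Applying $\partial_s$ to the second, we get $s\partial_i,\ \xi_iD^{(i+1)}\in H$.

Thus $H$ contains $s\partial_\theta$ and $\theta\partial_s$ for all $\theta\in\Theta_{j+1}$, hence $W_0$ and $W_{-1}$. As it contains $W(s,s',\eta_{j+1})$, it contains both summands of $W_1$. Therefore $S_{j+1}\subseteq H$.

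{\sc Step 3: growth.} Given $n$, choose $j$ with $2^{q_j}\le64n<2^Q$, where $Q=q_{j+1}$. Let $w$ be the total weight of $\Theta_j$, and put $\kappa=2^{|\Theta_j|-q_j}$. By induction, $w\le2^{q_j+1}$, $\kappa\le q_j$ and $|\Theta_j|\le2q_j=O(\log n)$. So $K=2n+2w$ satisfies $K=O(n)$ and $K<2^{Q-3}$.

We claim that, for $r\le n$, $L_r$ lies in the $\C[\partial]$-span of the following elements, where $\varphi$ is always a monomial:
\begin{enumerate}
\item[(I)] $\iota_j(\varphi\partial_\theta)$, where $\varphi\partial_\theta\in S_j$ has degree at most $2r$;
\item[(II)] $\iota_j(\varphi D_\alpha^{(i)})$ of degree at most $2r$, where $i\ge q_j$, $2^{i-1}\le K$, and $\varphi\in\Lambda(\Theta_j\cup\{\xi_l\mid l<i\})$;
\item[(III)] $\iota_{j+1}(\varphi\partial_\theta)$, where $\varphi\partial_\theta\in S_{j+1}$ has degree at most $2r-2^Q$, and the number of variables from $\Theta_j'$ in $\varphi$ exceeds that in $\theta$ by at most one;
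\item[(IV)] $\sum_{k\ge j+2}\iota_k(\varphi\,\xi_{[Q,q_k)}z_k)$, where $\varphi\in\Lambda(\Theta_j\cup\{\xi_l\mid l<Q\})$ and $\wt\varphi\ge2^Q-2r$.
\end{enumerate}
This holds for $r=1$. The only elements of type (II) needed for the generators are $\iota_j(\xi_{[0,q_j)}D_\beta^{(q_j)})$.

The variables of $\Theta_{j+1}$ other than the $\xi_l$ have total weight at most $2w$. So in (III) and (IV), the variables $\xi_l$, $l<Q$, missing from $\varphi$ have total weight at most $K$. In (III), also $\wt\theta\le K$.

Put $\omega=\xi_{Q-2}\xi_{Q-1}$. Call the terms of (III) and (IV), and the terms of (II) containing $\partial_l$ with $l\ge Q$, \emph{blocked}. By the bounds above, a blocked term has a coefficient divisible by $\omega$, and it does not differentiate the variables of $\omega$ or their copies. Any two blocked terms commute. For equal or adjacent levels this follows from $\omega^2=\omega\,d\omega=0$, and otherwise from \eqref{eq:tri}.

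Now bracket a component of a generator with one of the listed elements. Brackets among (III) and (IV) vanish. By \eqref{eq:iota} and \eqref{eq:tri}, the bracket with (I) preserves each type. The bracket with (II) preserves (III) and (IV), since only its unblocked terms contribute. In all cases the degrees add. It remains to consider
\[
[\xi_{[0,q_j)}D_\beta^{(q_j)},\varphi D_\alpha^{(i)}].
\]
By \eqref{eq:D}, this is a combination of elements with the same index $i$ and of elements $\xi_{[0,i)}\varphi D_{\alpha'}^{(i+1)}$. The latter vanish unless $\varphi\in\Lambda(\Theta_j)$. In that case $2^i\le2r+w\le K$, as (II) requires. The claim follows by induction on $r$.

Distinct sets of variables $\xi_l$ have distinct weights. So there are $O(\kappa K)$ elements of types (II) and (IV). There are at most $|\Theta_j|\kappa2^{q_j}$ of type (I). In type (III), there are at most $(K+1)\kappa(|\Theta_j|+1)^2$ choices of $\varphi$ and $O(\log n)$ choices of $\theta$. Hence $\rank L_n=O(n\log^4n)$.

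If $\rank L_{n+1}=\rank L_n$, then the saturation of $L_n$ is stable under the generators and equals $L$. This is impossible, because $L_\infty$ has infinite rank. Hence $\rank L_n\ge n$.

{\sc Step 4: simplicity.} Let $I$ be an ideal, let $0\ne v\in I\cap L_n$, and write $v$ as in Step~3. Choose $l\ge j+3$ with $v^{(l-1)}\ne0$, and put $E=\iota_l(\xi_i\partial_i)$, where $i=q_l-1$. By \eqref{eq:tri}, the $0$th product with $E$ fixes all terms of $v$ at levels greater than $l$. So $v-[E\oo{0}v]\in I\cap\iota_l(\Cur S_l)$.

Every term of $v$ at level $l$ involves some $\xi_m$ with $m\ge q_{l-1}$, whereas $R_{l-1}v^{(l-1)}$ involves none. So the monomials of $R_{l-1}v^{(l-1)}$ survive in $v-[E\oo{0}v]$, and this element is nonzero. Therefore $L_\infty\subseteq I$. Modulo $L_\infty$, the $0$th product with $\iota_0(\xi_0\partial_0)$ fixes every generator. Hence $I=L$.

{\sc Step 5: $L$ is not special.} Let $a=\iota_0(\partial_{\eta_0})$. For $A\subseteq\{0,\dots,j-1\}$, let $\eta_A$ be the variable obtained by copying $\eta_0$ at the steps in $A$. Then $a^{(j)}(\lambda)=\sum_A\lambda^{|A|}\partial_{\eta_A}$.

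Given $N$, take $j\ge N+3$ and sets $A_1,A_2,A_3$ with $|A_k|=N+k$. For $v=\iota_j(\eta_{A_1}\eta_{A_2}\eta_{A_3}\partial_0)$, we have
\[
[a\ol{\lambda_1}[a\ol{\lambda_2}[a\ol{\lambda_3}v]]]=\pm\det\big(\lambda_i^{N+k}\big)_{i,k=1}^3\,\iota_j(\partial_0).
\]
This is nonzero and divisible by $(\lambda_1\lambda_2\lambda_3)^N$. Since $N$ is arbitrary, $L$ is not special by Proposition~\ref{prop:test}.
\end{proof}

\end{document}
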